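\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\title{The dynamics of an infinite sedimenting suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider infinitely many particles that settle in a three-dimensional Stokes fluid and interact in pairs through a regularized Stokeslet, such as the Rotne--Prager--Yamakawa kernel. For Poisson positions their velocities have no infinite-volume limit, which is the Caflisch--Luke divergence. We prove that their relative motion is nevertheless well posed for all times and at every concentration. It is unique in an explicit deterministic class, it preserves the Poisson law, and it is the limit of the dynamics in large periodic boxes. For the absolute motion of a tagged particle there is a second divergence: the variance of its acceleration is logarithmic in the size of the box. The trajectory converges once its initial velocity and acceleration are subtracted. On a long time interval of length $T$, its distance from the nearest parabola is of exact order $T^2$ in mean square.
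\end{abstract}

\section{Introduction}

The subject of this article is the infinite system of differential equations
\begin{equation}\label{formal}
\dot Y_i(t)=\sum_{l\geq 0} U\big(Y_i(t)-Y_l(t)\big),\qquad i\geq 0,
\end{equation}
which is the pairwise model for identical inertialess particles settling under gravity in a viscous fluid that fills $\R^3$. Here $U$ is the flow generated by one particle, and the initial positions form a Poisson process of intensity $\rho>0$. Since $U(x)$ decays only like $|x|^{-1}$, the sum is formal. Its mean is cancelled by the backflow of the fluid \citep{Batchelor72}, but its variance in a box of size $L$ still grows like $L$ \citep{Caflisch85}. Only differences of velocities have a limit. We therefore tag the particle $Y_0$ and read \eqref{formal} as an equation for the relative positions $X_i=Y_i-Y_0$:
\begin{equation}\label{relative}
\dot X_i(t)=\int_{\R^3}\big(U(X_i(t)-y)-U(y)\big)\,\big(\mu_t(\dd y)-\rho\,\dd y\big),\qquad \mu_t=\sum_{l\geq0}\delta_{X_l(t)}.
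\end{equation}
This integral converges, although not absolutely.

The divergence found by Caflisch and Luke is not seen in steady-state experiments, and it has long been debated whether the motion of the particles removes it by suppressing density fluctuations. We refer to \citet{Hinch88}, \citet{Koch91} and the survey of \citet{Guazzelli11}. Simulations in periodic boxes show fluctuations that keep growing with the box \citep{Koch94,Ladd97}. Behind this debate lies a basic mathematical question: does a settling suspension with divergent velocities have an infinite-volume time evolution at all?

Rigorous work on sedimentation falls into two groups. The first treats rigid particles at positive concentration, but at a fixed time and with a prescribed law of the positions; see \citet{Gloria21} for a scalar model, and \citet{Duerinckx22,Duerinckx26} and \citet{Hillairet23} for the Stokes problem. The second treats the evolution of finite clouds in dilute or mean-field regimes \citep{Jabin04,Hofer18,Mecherbet19}. In statistical mechanics, infinite equilibrium dynamics have been constructed for forces that are summable over the configuration \citep{Lanford75,Presutti76,Lanford77} and, with Brownian noise, for logarithmic potentials \citep{Osada12}. The infinitesimal invariance of Poisson measures under planar vortex dynamics is studied by \citet{Grotto21}. In \eqref{relative}, however, even the gradient of the kernel misses integrability by a full power of the distance. We know of no earlier existence or uniqueness result for this equation. Our aim is to prove both, and to determine what remains of the divergence in \eqref{formal}.

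Theorem~\ref{main} shows that, for every $\rho>0$, equation \eqref{relative} defines a unique global flow that preserves the Poisson law and is the thermodynamic limit of the periodic dynamics. In particular, a Poisson suspension never becomes screened in this model. The proof rests on a deterministic estimate, Proposition~\ref{stability}, by which the influence of distant particles decays algebraically. In Theorem~\ref{renorm} we return to \eqref{formal} and prove that the trajectory of the tagged particle converges after the subtraction of exactly two divergent terms, its initial velocity and its initial acceleration. Theorem~\ref{dispersion} gives matching upper and lower bounds of order $T^2$ for its dispersion up to time $T$. All results concern pairwise interactions, with overlaps permitted. We make no claim about the many-body problem for rigid spheres.

\section{Preliminaries}\label{prelim}

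We write $B(x,r)$ for the closed ball with center $x$ and radius $r$, $B_r:=B(0,r)$ and $Q_L:=[-L,L)^3$, where always $L\in[2^{13},\infty]$ and $Q_\infty:=\R^3$. The image of a measure $\mu$ under a map $f$ is $f_\#\mu$. For random variables we put $\|X\|_p:=\E[|X|^p]^{1/p}$, while norms for Lebesgue measure are written $\|\cdot\|_{L^p}$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $U$ and $\rho$, and $a\asymp b$ means $cb\leq a\leq Cb$.

Fix a unit vector $e$, the direction of gravity. The \emph{Stokeslet} is the even, divergence-free vector field
\[
S(x):=\frac{1}{8\pi}\Big(\frac{e}{|x|}+\frac{(e\cdot x)x}{|x|^3}\Big).
\]
Our assumptions on the kernel are the following.
\begin{enumerate}
\item[U1.] $U=S*\eta$, where $\eta$ is an even probability measure supported in $B_{1/4}$.
\item[U2.] $U$ is Lipschitz continuous.
\end{enumerate}
Since $\rho$ is arbitrary, the radius $1/4$ merely fixes the unit of length.

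\begin{Example}
Let $\sigma_a$ be the uniform distribution on the sphere of radius $a\leq1/8$, and let $\eta=\sigma_a*\sigma_a$. Then $U=(1+\frac{a^2}{3}\Delta)S$ for $|x|\geq 2a$, and
\[
U(x)=\frac{1}{6\pi a}\Big[\Big(1-\frac{9|x|}{32a}\Big)e+\frac{3\,(e\cdot x)x}{32a|x|}\Big],\qquad |x|<2a.
\]
This is the kernel of \citet{Rotne69} and \citet{Yamakawa70} for spheres of radius $a$. It satisfies U1 and U2.
\end{Example}

For $L<\infty$, let $S^L$ be the $2L\Z^3$-periodic Stokeslet with mean zero, and put $U^L:=S^L*\eta$. We have $S^L(x)=L^{-1}S^1(x/L)$, where $S^1$ is the Stokeslet of period $2$. The difference $S^1-S$ solves the Stokes equations with a constant force in $(-2,2)^3$, so it is smooth there. Hence
\begin{equation}\label{percomp}
|\nabla^k(U^L-U)|\leq C_kL^{-1-k}\quad\text{on }Q_{3L/2},\qquad k\geq0.
\end{equation}
In particular, $U^L$ is even, divergence free and Lipschitz, and it is bounded uniformly in $L$.

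We shall use a dyadic decomposition. Let $\chi$ be smooth and radial, with $\chi=1$ on $B_{1/2}$ and $\chi=0$ outside $B_1$. Put $\chi_j:=\chi(2^{-j}\cdot)$, $U_0:=\chi_0U$ and $U_j:=(\chi_j-\chi_{j-1})U$ for $j\geq1$. For $L<\infty$, let $J:=\lfloor\log_2L\rfloor$, let $U_j^L$ be the periodization of $U_j$ for $j<J$, and set $U_J^L:=U^L-\sum_{j<J}U^L_j$ and $U_j^L:=0$ for $j>J$. For $L=\infty$ we set $J:=\infty$ and $U_j^\infty:=U_j$. In all cases $U^L_j$ vanishes on $Q_L\setminus B_{2^{j+2}}$, and U1, U2 and \eqref{percomp} give
\begin{equation}\label{pieces}
\|\nabla^kU^L_j\|_{L^\infty}\leq C_k2^{-(1+k)j},\qquad \|\nabla^kU^L_j\|_{L^2(Q_L)}\leq C_k2^{(1/2-k)j}.
\end{equation}
This holds for all $k\geq0$ if $j\geq1$, and for $k\leq1$ if $j=0$.

A \emph{configuration} is a locally finite measure $\mu=\sum_{i\geq0}\delta_{x_i}$ with $x_0=0$. Configurations carry the vague topology, and we write $\bar\mu:=\mu-\rho\,\dd x$. Let $\mathbb P$ be the law of the sum of $\delta_0$ and a Poisson process of intensity $\rho$. Let $\mu^L$ be the periodic extension of $\mu|_{Q_L}$ and $\mathbb P^L$ its law under $\mathbb P$, with $\mathbb P^\infty:=\mathbb P$. For a configuration $\mu$, assumed to be $2L\Z^3$-periodic if $L<\infty$, define
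\begin{equation}\label{velocity}
u_j(x):=\int_{Q_L}U_j^L(x-y)\,\bar\mu(\dd y),\qquad u^L[\mu](x):=\sum_{j\geq0}\big(u_j(x)-u_j(0)\big).
\end{equation}
Note that $u_j=U_j*\bar\mu$ for $j<J$. For $L<\infty$ we simply have $u^L[\mu](x)=\int_{Q_L}(U^L(x-y)-U^L(y))\,\mu(\dd y)$. The series $u[\mu]:=u^\infty[\mu]$ is our definition of the integral in \eqref{relative}.

Next we measure how far $\mu$ is from being uniform. Let $\mathcal H_j(x)$ be the set of continuous functions $h\colon\R^3\to\R$ that vanish outside $B(x,2^{j+2})$ and satisfy $|h(y)-h(y')|\leq1$ whenever $|y-y'|\leq1$. Put
\[
m_j(x):=2^{-3j}\sup_{h\in\mathcal H_j(x)}\Big|\int h\,\dd\bar\mu\Big|.
\]
This is a dual form of the cost per unit volume of transporting $\mu$ to $\rho\,\dd x$ near $x$. With $R_n:=4^{n+4}$, define
\begin{equation}\label{Kn}
K_n:=\frac1n\Big(\sum_{j\geq0}\|\nabla u_j\|_{L^\infty(B_{R_n})}+2^{n/2}\sum_{j>n}\|\nabla u_j\|_{L^\infty(B_{R_n})}+\sum_{j\leq n}\sup_{B_{R_n}}m_j\Big)
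\end{equation}
and
\[
K^L(\mu):=1\vee\sup\{K_n\colon n\geq1,\ 8R_n\leq L\},\qquad K:=K^\infty.
\]
If $K(\mu)<\infty$, then $u[\mu]$ is well defined and locally Lipschitz. We call $\mu$ \emph{admissible} if, in addition, $u[\mu]$ is divergence free.

\begin{Definition}\label{soldef}
A \emph{solution} of \eqref{relative} with initial configuration $\mu=\sum\delta_{x_i}$ is a family of locally absolutely continuous paths $X_i\colon\R\to\R^3$, with $X_i(0)=x_i$ and $X_0\equiv0$, such that for almost every $t$ the configuration $\mu_t=\sum\delta_{X_i(t)}$ is admissible and $\dot X_i(t)=u[\mu_t](X_i(t))$ for all $i$. The solution is \emph{tempered} if $t\mapsto K(\mu_t)$ is locally integrable.
\end{Definition}

For $L<\infty$ and periodic initial data, the equations $\dot X_i=u^L[\mu_t](X_i)$ form a finite Lipschitz system on a torus. We call its solution an \emph{$L$-solution}. An \emph{$\infty$-solution} is a tempered solution. In both cases $v_t:=u^L[\mu_t]$ satisfies $v_t(0)=0$ and
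\begin{equation}\label{loglip}
\|\nabla v_t\|_{L^\infty(B_r)}\leq CK^L(\mu_t)\log(3+r),\qquad r\leq L/32.
\end{equation}
Along an integral curve $x(t)$ of $v$ in $B_{L/32}$, the derivative of $\log\log(3+|x(t)|)$ is therefore at most $CK^L(\mu_t)$ in modulus. For $L<\infty$ the field $v$ is, moreover, globally Lipschitz. So in both cases $v$ generates a global flow $\Phi_t$ of homeomorphisms of $\R^3$ that fix the origin. By Liouville's theorem they preserve Lebesgue measure, and by uniqueness of integral curves $X_i(t)=\Phi_t(x_i)$. If $\int_{-T}^TK^L(\mu_t)\,\dd t\leq M$, then with $\gamma:=\exp(CM)$,
\begin{equation}\label{growth}
\Phi_t(B_r)\cup\Phi_t^{-1}(B_r)\subseteq B_{(3+r)^\gamma}\qquad\text{whenever }|t|\leq T\text{ and }(3+r)^\gamma\leq L/32.
\end{equation}
We write $\Phi^L_t$ and $\mu_t^L$ for the flow and the configurations of the $L$-solution started from $\mu^L$.

Finally, we recall the isometry for multiple Poisson integrals \citep[Chapter~12]{Last18}. Under $\mathbb P$, the measure $\xi:=\bar\mu-\delta_0$ is a compensated Poisson process. For $L<\infty$ and a bounded function $h$ on $Q_L^m$, let $I_m(h)$ be the integral of $h$ with respect to $\xi^{\otimes m}$ over all $m$-tuples of distinct points. If $\tilde h$ is the symmetrization of $h$, then $\E[I_m(h)]=0$ and
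\begin{equation}\label{isometry}
\|I_m(h)\|_2^2=m!\,\rho^m\|\tilde h\|_{L^2}^2\leq m!\,\rho^m\|h\|_{L^2}^2.
\end{equation}

\section{Main results}

Assumptions U1 and U2 are in force throughout this section, and $\rho>0$ is arbitrary.

\begin{Theorem}\label{main}
\begin{enumerate}
\item Every initial configuration has at most one tempered solution, and $\mathbb P$-almost every configuration has one.
\item The maps $\mathcal T_t\colon\mu\mapsto\mu_t$ are measurable and preserve $\mathbb P$. For all $s,t\in\R$ we have $\mathcal T_{s+t}=\mathcal T_t\circ\mathcal T_s$ almost surely.
\item Any random solution for which $\mu_t$ has law $\mathbb P$ for every $t$ is almost surely tempered. It therefore satisfies $\mu_t=\mathcal T_t\mu_0$.
\item As $L\to\infty$, the periodic flows $\Phi^L$ converge in probability to the flow $\Phi$ of the tempered solution, uniformly on compact subsets of $\R\times\R^3$.
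\end{enumerate}
\end{Theorem}

By part (2), \eqref{isometry} and the homogeneity of $S$, we have $\E[|u[\mu_t](x)|^2]\asymp|x|$ for large $|x|$ and every $t$. The Caflisch--Luke fluctuations thus persist for all times.

The difficulty lies in comparing two solutions. Suppose that they differ by a displacement field with Lipschitz constant $\varepsilon$. The particles at distance about $2^j$ from a given point are displaced by up to $\varepsilon2^j$ relative to it. Each of them changes the velocity gradient there by $\varepsilon2^{-2j}$, so together they may contribute $\varepsilon2^j$, which is far too large. We shall gain a factor $2^{-j}$ from incompressibility. The displacement leaves Lebesgue measure unchanged, so only $\bar\mu$ enters, and in three dimensions the transport cost $m_j$ is typically bounded. Each scale then contributes $O(\varepsilon)$. The remaining loss is logarithmic and can be absorbed, as in the uniqueness theorem of \citet{Yudovich63}.

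The quantities involved are unbounded in space, which is why \eqref{Kn} allows them to grow with the radius. Bounds of this kind, with a random constant, are classical for infinite particle systems \citep{Lanford75}, and \citet{Chong17} uses them for the jumps of a heavy-tailed noise. Our first lemma shows that the constant is finite. The dyadic estimate of the transport cost in its proof goes back to \citet{Dudley69}; see also \citet{Ajtai84}.

\begin{Lemma}\label{moments}
Almost every configuration is admissible under $\mathbb P$, and $\sup_{L\leq\infty}\|K^L(\mu^L)\|_2<\infty$.
\end{Lemma}

\begin{proof}
Let $h$ be a bounded function with bounded support in $Q_L$. If $\|h\|_{L^2}+\sup|h|\leq1$, then $\log\E[\exp(\pm\int h\,\dd\xi)]=\rho\int(\mathrm e^{\pm h}-1\mp h)\,\dd x\leq\rho$. For general $h$ it follows that
\begin{equation}\label{subexp}
\E\Big[\exp\Big(\frac{|\int h\,\dd\bar\mu|}{\|h\|_{L^2}+\sup|h|}\Big)\Big]\leq C,\qquad \Big\|\int h\,\dd\bar\mu\Big\|_p\leq Cp\,\big(\|h\|_{L^2}+\sup|h|\big).
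\end{equation}
Fix $n$ with $8R_n\leq L$, and let $p\geq4$.

For $j\geq1$, \eqref{pieces} and \eqref{subexp} give $\|\nabla u_j(x)\|_p+2^j\|\nabla^2u_j(x)\|_p\leq Cp2^{-j/2}$ at every point $x$. On a ball $B$ of radius $2^j$, Morrey's inequality reads
\[
\sup_B|F|^4\leq \frac{C}{|B|}\int_B\big(|F|^4+2^{4j}|\nabla F|^4\big)\,\dd x.
\]
Taking $F=\nabla u_j$ and using Minkowski's inequality, we obtain
\begin{equation}\label{localgrad}
\big\|\,\|\nabla u_j\|_{L^\infty(B)}\big\|_p\leq Cp2^{-j/2}.
\end{equation}
This also holds for $j=0$, because $|\nabla u_0|\leq C\mu^L(B(x,2))$ on $B(x,1)$.

Now let $j\leq n$, and let $\mathcal D_k$ be the partition of $\R^3$ into dyadic cubes of side $2^k$. Take a cube $P\in\mathcal D_0$ that meets $B_{R_n}$, and let $D$ be the union of the cubes of $\mathcal D_j$ within distance $2^{j+2}$ of $P$. Then $D\subseteq Q_L$ and $|D|\leq C2^{3j}$. A function $h\in\mathcal H_j(x)$ with $x\in P$ vanishes outside $D$, is bounded by $C2^j$, and oscillates by at most $C2^k$ on each cube of $\mathcal D_k$. Let $h_k$ be obtained by averaging $h$ over these cubes. The decomposition $h=(h-h_0)+\sum_{k<j}(h_k-h_{k+1})+h_j$ gives
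\[
\Big|\int h\,\dd\bar\mu\Big|\leq C2^{3j}+C\sum_{k=0}^j2^k\Sigma_k,\qquad \Sigma_k:=\sum_{Q\in\mathcal D_k,\,Q\subseteq D}|\bar\mu(Q)|.
\]
The sum $\Sigma_k$ has at most $C2^{3(j-k)}$ terms, and they are independent. By \eqref{subexp},
\[
\E\big[\exp(2^{-1-3k/2}\Sigma_k)\big]\leq\exp\big(C2^{3(j-k)}\big),\qquad\text{so}\qquad\|\Sigma_k\|_p\leq C2^{3k/2}\big(2^{3(j-k)}+p\big).
\]
Consequently,
\begin{equation}\label{localmatch}
\Big\|\sup_Pm_j\Big\|_p\leq C+C\sum_{k=0}^j\big(2^{-k/2}+p\,2^{5k/2-3j}\big)\leq C\big(1+p2^{-j/2}\big).
\end{equation}

The ball $B_{R_n}$ is covered by at most $C64^n$ of the sets in \eqref{localgrad} or \eqref{localmatch}. Taking the maximum over them multiplies the bounds by at most $(C64^n)^{1/p}$, which is bounded for $p=4n$. Summation over $j$ then yields $\|K_n\|_{4n}\leq C_0$, with $C_0\geq1$ independent of $n$ and $L$. For $\lambda\geq2$ we conclude that
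\[
\mathbb P\big[K^L(\mu^L)>C_0\lambda\big]\leq\sum_{n\geq1}\lambda^{-4n}\leq2\lambda^{-4}.
\]
This proves the moment bound.

Finally, for $L=\infty$ the divergence of $\sum_{j\leq n}u_j$ is $(U\cdot\nabla\chi_n)*\bar\mu$. By \eqref{subexp} its $\|\cdot\|_2$-norm is at most $C2^{-n/2}$ at every point. Hence $u[\mu]$ is almost surely divergence free.
\end{proof}

The second lemma is deterministic and contains the gain described above. The expression it estimates has the form of a commutator in the sense of \citet{Calderon65}, but no singular integral theory is needed.

\begin{Lemma}\label{commutator}
Let $n\geq1$, $R\geq2^{n+6}$ and $\varepsilon\in[0,1/4]$. Let $f=\mathrm{id}+\zeta$ be a homeomorphism of $\R^3$ that preserves Lebesgue measure, fixes the origin and satisfies
\[
|\zeta(y)-\zeta(y')|\leq\varepsilon(1+|y-y'|),\qquad y,y'\in B_R.
\]
Let $\mu,\mu'$ be configurations with $\mu'=f_\#\mu$ on $f(B_R)$, and put $w_j:=(U_j*\bar\mu')\circ f-U_j*\bar\mu$. Then for all $j\leq n$ and $x,x'\in B_{R/8}$,
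\[
|w_j(x)-w_j(x')|\leq C\varepsilon\,(1+|x-x'|)\sup_{B_{R/8}}m_j,
\]
where $m_j$ is computed from $\mu$.
\end{Lemma}

\begin{proof}
By subdividing the segment from $x$ to $x'$, we may assume that $|x-x'|\leq1$.

We have $|\zeta|\leq R/2$ on $B_R$. For $z\in B_{R/2}$, Brouwer's theorem gives a fixed point of $y\mapsto z-\zeta(y)$ in $B_R$, so $B_{R/2}\subseteq f(B_R)$. Since $|f(x)|\leq R/4$, the support of $U_j(f(x)-\cdot)$ lies in $f(B_R)$. On this set $\bar\mu'=f_\#\bar\mu$, because $f$ preserves Lebesgue measure. Therefore
\[
w_j(x)=\int_{B_R}g(x,y)\,\bar\mu(\dd y),\qquad g(x,y):=U_j(f(x)-f(y))-U_j(x-y),
\]
and likewise for $x'$.

For $y\in B_R$ we have $|f(x)-f(y)|\geq\frac34|x-y|-\frac14$, so $g(x,y)=0$ if $|x-y|\geq2^{j+1}$. The function $h:=g(x,\cdot)-g(x',\cdot)$, extended by zero outside $B_R$, is thus continuous and vanishes outside $B(x,2^{j+2}-1)$. By the definition of $m_j(x)$, it suffices to show that
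\begin{equation}\label{hosc}
|h(y)-h(y')|\leq C\varepsilon2^{-3j}\qquad\text{for }y,y'\in B(x,2^{j+2})\text{ with }|y-y'|\leq1.
\end{equation}

For $j=0$ this is clear, since $|h|\leq C\varepsilon$ by U2. For $j\geq1$ and $\theta\in[0,1]$, put $f_\theta:=\mathrm{id}+\theta\zeta$ and
\[
z_\theta:=f_\theta(x')-f_\theta(y'),\qquad p_\theta:=f_\theta(x)-f_\theta(x'),\qquad q_\theta:=f_\theta(y')-f_\theta(y).
\]
Then $h(y)-h(y')=H(1)-H(0)$, where
\begin{align*}
H(\theta)&:=U_j(z_\theta+p_\theta+q_\theta)-U_j(z_\theta+q_\theta)-U_j(z_\theta+p_\theta)+U_j(z_\theta)\\
&=\int_0^1\!\!\int_0^1\nabla^2U_j(z_\theta+sp_\theta+s'q_\theta)[p_\theta,q_\theta]\,\dd s\,\dd s'.
\end{align*}
We have $|p_\theta|,|q_\theta|\leq2$, $|\partial_\theta p_\theta|,|\partial_\theta q_\theta|\leq2\varepsilon$ and $|\partial_\theta z_\theta|\leq C\varepsilon2^j$. By \eqref{pieces}, $|H'(\theta)|\leq C\varepsilon(2^j2^{-4j}+2^{-3j})$, which proves \eqref{hosc}.
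\end{proof}

We can now compare two solutions whose initial configurations agree in a large ball. As in \citet{Bourgain00}, the argument proceeds over short time intervals and gives up a power of the radius on each of them.

\begin{Proposition}\label{stability}
For every $M>0$ there are $\theta>0$ and $\ell_0<\infty$ with the following property. Let $(\mu_t)$ be an $L$-solution with flow $\Phi$ and $(\mu'_t)$ an $L'$-solution with flow $\Psi$. Suppose that
\[
\int_{-T}^T\kappa(t)\,\dd t\leq M,\qquad\text{where }\kappa(t):=K^L(\mu_t)+K^{L'}(\mu'_t).
\]
If $\mu_0=\mu_0'$ on $B_{\ell/2}$ for some finite $\ell$ with $\ell_0\leq\ell\leq L\wedge L'$, then
\[
|\Phi_t(a)-\Psi_t(a)|\leq\ell^{-\theta}\qquad\text{for all }|t|\leq T\text{ and }|a|\leq\ell^\theta.
\]
\end{Proposition}

\begin{proof}
In this proof the constants may depend on $M$. We treat $t\geq0$; negative times are handled in the same way. Let $v_t$ and $v_t'$ be the two velocity fields, and put
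\[
f_t:=\Psi_t\circ\Phi_t^{-1},\qquad\zeta_t:=f_t-\mathrm{id},\qquad W_t:=v_t'\circ f_t-v_t.
\]
By \eqref{growth} there is $c>0$ such that, for $1\leq n\leq n_*:=\lfloor c\log\ell\rfloor$ and $t\leq T$,
\begin{equation}\label{inside}
B_{R_n}\cup\Phi_t^{-1}(B_{R_n})\cup f_t(B_{R_n})\subseteq B_{2^{Cn}}\subseteq B_{\ell/32}.
\end{equation}
For such $n$ we have $8R_n\leq L\wedge L'$, so $K_n\leq\kappa(t)$ for both configurations. Moreover, $\mu_t'=(f_t)_\#\mu_t$ on $f_t(B_{R_n})$, because the initial configurations agree on $\Phi_t^{-1}(B_{R_n})$. Define
\[
q_t(x,x'):=\frac{|\zeta_t(x)-\zeta_t(x')|}{1+|x-x'|},\qquad\omega_n(x,x'):=\frac{2^n}{2^n+|x|+|x'|},
\]
\[
N_n(t):=\sup_{x,x'\in\R^3}\omega_n(x,x')\big(q_t(x,x')\wedge\tfrac14\big),\qquad\tilde N_n:=N_n\vee2^{-n/2}.
\]
The quantity $N_n$ is bounded, increases with $n$ and vanishes at $t=0$.

(i)\quad Fix $n\leq n_*$ and a time with $\kappa(t)<\infty$, and omit $t$ from the notation. We claim that
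\begin{equation}\label{claim}
\omega_n(x,x')\,\frac{|W(x)-W(x')|}{1+|x-x'|}\leq Cn\kappa\tilde N_n\qquad\text{if }|x|+|x'|\leq4^n\text{ and }q(x,x')\leq\tfrac14.
\end{equation}
Let $R:=64(2^n+|x|+|x'|)\leq R_n$ and $\varepsilon:=129N_n/\omega_n(x,x')$. On $B_R\times B_R$ we have $\omega_n\geq\omega_n(x,x')/129$, and hence $q\wedge\frac14\leq\varepsilon$. Note also that $|f(x)-f(x')|\leq2(1+|x-x'|)$.

If $\varepsilon\geq1/4$, we apply \eqref{loglip} and \eqref{inside} to $v$ and $v'$ separately, and obtain
\[
|W(x)-W(x')|\leq Cn\kappa(1+|x-x'|)\leq 4Cn\kappa\,\varepsilon\,(1+|x-x'|).
\]
If $\varepsilon<1/4$, then $q\leq\varepsilon$ on $B_R\times B_R$, and $f(x),f(x')\in B_{R/4}$. We split both velocity fields as in \eqref{velocity}. The terms with $j\leq n$ are controlled by Lemma~\ref{commutator} and the third sum in \eqref{Kn}. The terms with $j>n$ are controlled by the second sum in \eqref{Kn}. This gives
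\[
|W(x)-W(x')|\leq Cn\kappa\,\big(\varepsilon+2^{-n/2}\big)(1+|x-x'|).
\]
In both cases \eqref{claim} follows.

(ii)\quad Fix $a,a'\in\R^3$, let $x=\Phi_t(a)$ and $x'=\Phi_t(a')$, and consider the absolutely continuous function
\[
F(t):=2^{-n/2}\vee\Big(\omega_n(x,x')\big(q_t(x,x')\wedge\tfrac14\big)\Big).
\]
Its derivative vanishes almost everywhere on $\{F=2^{-n/2}\}$. On the complement, $|x|+|x'|\leq4^n$. There the logarithmic derivatives of $\omega_n(x,x')$ and $1+|x-x'|$ are at most $n\kappa$ in modulus, because $v_t(0)=0$ and $|\nabla v_t|\leq n\kappa$ on $B_{R_n}$. The derivative of $\zeta_t(x)=\Psi_t(a)-\Phi_t(a)$ is $W_t(x)$, and that of $q_t(x,x')\wedge\frac14$ vanishes almost everywhere on $\{q_t(x,x')\geq\frac14\}$. So \eqref{claim} implies $|F'|\leq C_1n\kappa\tilde N_n$ almost everywhere. We integrate, take the supremum over $a,a'$ and apply Gronwall's lemma to get
\begin{equation}\label{gronwall}
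\tilde N_n(t)\leq\tilde N_n(s)\exp\Big(C_1n\int_s^t\kappa(r)\,\dd r\Big),\qquad0\leq s\leq t\leq T.
\end{equation}

(iii)\quad Divide $[0,T]$ into $m$ consecutive intervals on each of which $C_1\int\kappa\leq\frac14\log2$, with $m$ depending only on $M$. Put $n_k:=2^{m-k}\lfloor2^{-m}n_*\rfloor$ for $1\leq k\leq m$. We show by induction that $N_{n_k}\leq2^{-n_k/4}$ on the $k$-th interval. By \eqref{gronwall}, it is enough that $N_{n_k}\leq2^{-n_k/2}$ at its left endpoint. This is true for $k=1$. For $k>1$ it follows from
\[
N_{n_k}\leq N_{n_{k-1}}\leq2^{-n_{k-1}/4}=2^{-n_k/2}.
\]
With $n:=n_m$ we therefore have $N_n\leq2^{-n/4}$ on all of $[0,T]$. If $\ell_0$ is large, then $n$ is large and $n\geq c\log\ell$. Taking $x'=0$, we find $|\zeta_t(x)|\leq2^{2-n/8}$ for $|x|\leq2^{n/8}$. Together with \eqref{growth}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
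(i)\quad Uniqueness follows from Proposition~\ref{stability} with $L=L'=\infty$ and $\ell\to\infty$. If $\mu_t$ has law $\mathbb P$ for every $t$, then $\E[\int_{-T}^TK(\mu_t)\,\dd t]<\infty$ by Lemma~\ref{moments}. A solution as in (3) is therefore tempered.

(ii)\quad Let $L<\infty$. Conditionally on their number $N$, the untagged points in $Q_L$ are independent and uniformly distributed. They evolve on the torus according to
\[
\dot X_i=\sum_{l=0}^N\big(U^L(X_i-X_l)-U^L(X_l)\big),\qquad1\leq i\leq N.
\]
This vector field is Lipschitz and divergence free, so $\mu_t^L$ has law $\mathbb P^L$ for every $t$. By Lemma~\ref{moments}, the variables $M_L:=\int_{-T}^TK^L(\mu_t^L)\,\dd t$ have bounded expectations and are thus tight. Proposition~\ref{stability} with $\ell=L\wedge L'$ now shows that $(\Phi^L)$ is Cauchy in probability for locally uniform convergence. Let $\Phi$ be its limit. It is continuous in $(t,a)$ and is a measurable function of $\mu$.

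(iii)\quad Put $X_i(t):=\Phi_t(x_i)$ and $\mu_t:=(\Phi_t)_\#\mu$. Along a subsequence, $\Phi^L\to\Phi$ almost surely, and along this subsequence $\liminf M_L<\infty$ by Fatou's lemma. It follows from \eqref{growth} that $\{a\colon|\Phi_t(a)|\leq r\}$ is bounded for every $r$, uniformly in $|t|\leq T$. Hence $\mu_t$ is a configuration.

Let $\varphi$ be continuous with compact support. By \eqref{growth} and the tightness of $M_L$, outside an event of arbitrarily small probability only particles starting in a fixed ball contribute to $\int\varphi\,\dd\mu_t^L$ and $\int\varphi\,\dd\mu_t$ when $L$ is large. Therefore
\begin{equation}\label{vague}
\mu_t^L\to\mu_t\quad\text{vaguely in probability, for every }t.
\end{equation}
Since $\mathbb P^L\to\mathbb P$ weakly, $\mu_t$ has law $\mathbb P$. By Lemma~\ref{moments} and Fubini's theorem, almost surely $\mu_t$ is admissible for almost every $t$ and $K(\mu_t)$ is locally integrable.

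(iv)\quad It remains to verify the equation. Write $v_t^L:=u^L[\mu^L_t]$ and $v_t:=u[\mu_t]$. If $R\leq R_n\leq L/8$, then
\[
\sup_{B_R}|v_t^L-v_t|\leq Rn2^{-n/2}\big(K^L(\mu_t^L)+K(\mu_t)\big)+2\sum_{j\leq n}\sup_{B_R}|U_j*(\mu_t^L-\mu_t)|.
\]
Letting first $L$ and then $n$ tend to infinity, we see from \eqref{vague} that the left-hand side tends to zero in probability. By \eqref{loglip} and Lemma~\ref{moments}, its second moment is bounded uniformly in $t$ and $L$. Hence $\E[\int_{-T}^T\sup_{B_R}|v^L_t-v_t|\,\dd t]\to0$ for every $R$. Since $v$ satisfies \eqref{loglip}, we can pass to the limit in
\[
\Phi^L_t(a)=a+\int_0^tv^L_s(\Phi_s^L(a))\,\dd s,
\]
locally uniformly in $(t,a)$. So $(X_i)$ is a tempered solution with flow $\Phi$. Finally, $(X_i(s+\cdot))$ is a tempered solution starting from $\mu_s$, and the group property follows from uniqueness.
\end{proof}

We turn to the absolute motion. In the periodic version of \eqref{formal}, the position of the tagged particle is
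\[
Y^L(t):=\int_0^t\int_{Q_L}U^L(y)\,\mu_s^L(\dd y)\,\dd s.
\]
One might expect $Y^L$ to converge once its initial velocity has been removed. The next theorem shows that, in mean square, one more term is needed and suffices.

\begin{Theorem}\label{renorm}
The path $Y^L$ is almost surely twice differentiable at $t=0$, and for large $L$,
\[
\E\big[|\dot Y^L(0)|^2\big]\asymp L,\qquad\E\big[|\ddot Y^L(0)|^2\big]\asymp\log L.
\]
Put $Z^L(t):=Y^L(t)-t\,\dot Y^L(0)-\frac{t^2}{2}\ddot Y^L(0)$. There is a continuous process $Z$ such that, for every $T>0$,
\[
\lim_{L\to\infty}\E\Big[\sup_{|t|\leq T}|Z^L(t)-Z(t)|^2\Big]=0.
\]
\end{Theorem}

For the proof we fix $L<\infty$ and regard $Q_L$ as a torus. All constants are independent of $L$. Let $I_m^t$ be the multiple integral with respect to $\xi_t:=\bar\mu^L_t-\delta_0$, and put
\[
k(y,z):=U^L(y-z)-U^L(z),\qquad k_l(y,z):=U_l^L(y-z)-U_l^L(z).
\]
By \eqref{pieces}, for $y\in Q_L$,
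\begin{equation}\label{kbound}
\|k_l(y,\cdot)\|_{L^2}\leq C\big(2^{l/2}\wedge|y|2^{-l/2}\big),\qquad\|k(y,\cdot)\|_{L^2}^2\leq C(1+|y|),\qquad|k|\leq C.
\end{equation}
Since $U^L$ has mean zero, we can write
\begin{equation}\label{Vj}
\dot Y^L(t)=U^L(0)+\sum_{j=0}^JV_j(t),\qquad V_j(t):=I_1^t(U_j^L),\qquad\|V_j(t)\|_2\leq C2^{j/2}.
\end{equation}

The paths $V_j$ are Lipschitz. For each fixed $t$, the function $U^L_j$ is almost surely differentiable at all untagged particles, so the chain rule applies. In $\dot X_i=\sum_{i'\geq0}k(X_i,X_{i'})$, the terms $i'=0$ and $i'=i$ cancel. Hence $\dot V_j(t)$ is the sum of
\[
b_j(y,z):=\nabla U_j^L(y)\,k(y,z)
\]
over all ordered pairs of distinct untagged particles. The integral of $b_j$ in $z$ vanishes by periodicity. Its integral in $y$ vanishes because $k(\cdot,z)$ is divergence free. Therefore
\[
\dot V_j(t)=A_j(t):=I_2^t(b_j).
\]
The following lemma says that all scales contribute equally to the acceleration, and that the contribution of scale $2^j$ is almost constant over times much shorter than $2^{j/2}$.

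\begin{Lemma}\label{accel}
\begin{enumerate}
\item We have $\|A_j(0)\|_2\leq C$ for all $j\leq J$. For $0\leq m<n<J$,
\[
c(n-m)-C\leq\Big\|\sum_{m<j\leq n}A_j(0)\Big\|_2^2\leq C(n-m).
\]
\item For $T\geq1$, $|t|\leq T$ and $j\leq J$, we have $\|A_j(t)-A_j(0)\|_2\leq C(T^22^{-j})^{1/4}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1)\quad Write $b_j=\sum_lb_{jl}$ with $b_{jl}(y,z):=\nabla U^L_j(y)k_l(y,z)$. By \eqref{pieces} and \eqref{kbound},
\begin{equation}\label{bjl}
\|b_{jl}\|_{L^2}\leq C2^{-|j-l|/2}.
\end{equation}
Thus $\|b_j\|_{L^2}\leq C$. For $j,j'<J$ with $|j-j'|\geq3$, the functions $b_j$ and $b_{j'}$ have disjoint supports. Both upper bounds now follow from \eqref{isometry}.

For the lower bound, let $b:=\sum_{m<j\leq n}b_j$ and $\beta(y,z):=\nabla S(y)(S(y-z)-S(z))$. The function $\beta$ is homogeneous of degree $-3$. From $S(se)=e/(4\pi|s|)$ we compute
\[
\beta(e,2e)=-\frac{e}{32\pi^2},\qquad\beta(2e,e)=0.
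\]
So there is a ball $O\subseteq\R^6$ with center $(e,2e)$ and radius at most $1/4$ on which $|\tilde\beta|\geq c$.

We have $\sum_{m<j\leq n}U_j^L(y)=U(y)$ for $2^m\leq|y|\leq2^{n-1}$. By U1, $|U-S|\leq C|y|^{-2}$ and $|\nabla(U-S)|\leq C|y|^{-3}$ for $|y|\geq1$. Together with \eqref{percomp}, this gives
\[
|\tilde b-\tilde\beta|\leq C2^{-3i}\big(2^{-i}+2^i/L\big)\quad\text{on }2^iO,\qquad m+2\leq i\leq n-3.
\]
If $C'$ is a large constant and $m+C'\leq i\leq n-C'$, then $|\tilde b|\geq c2^{-3i-1}$ on $2^iO$. These sets are disjoint, and each contributes at least a positive constant to $\|\tilde b\|^2_{L^2}$. The lower bound follows from \eqref{isometry}.

(2)\quad We first show that every smooth periodic function $b(y,z)$ satisfies
\begin{equation}\label{timereg}
\|I_2^t(b)-I_2^0(b)\|_2\leq C|t|\,[b],\qquad[b]^2:=\int_{Q_L^2}\big((1+|y|)|\nabla_yb|^2+(1+|z|)|\nabla_zb|^2\big)\,\dd y\,\dd z.
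\end{equation}
Since $\xi_t=(\Phi_t^L)_\#\xi_0$ and $\Phi^L_t$ is injective on the torus,
\[
\frac{\dd}{\dd t}I_2^t(b)=\iint_{y\neq z}\big(\nabla_yb\;v^L_t(y)+\nabla_zb\;v_t^L(z)\big)\,\xi_t(\dd y)\,\xi_t(\dd z).
\]
The law of this expression does not depend on $t$. By symmetry, it is enough to estimate the first summand at $t=0$. Insert $v^L_0(y)=k(y,0)+\int k(y,w)\,\xi(\dd w)$ and put $G(y,z,w):=\nabla_yb(y,z)k(y,w)$. We split the integral according to whether $w\notin\{y,z\}$, $w=y$ or $w=z$. The restriction of $\xi\otimes\xi$ to the diagonal is the Poisson process $\xi+\rho\,\dd y$, so the first summand equals
\begin{align*}
&I_3(G)+I_2\big((y,z)\mapsto G(y,z,0)+G(y,z,y)+G(y,z,z)\big)\\
&\qquad+\rho I_1\Big(z\mapsto\int G(y,z,y)\,\dd y\Big)+\rho I_1\Big(y\mapsto\int G(y,z,z)\,\dd z\Big).
\end{align*}
The third term vanishes, because $y\mapsto k(y,y)=U^L(0)-U^L(y)$ is divergence free. The kernels of the other three terms have $L^2$-norm at most $C[b]$ by \eqref{kbound}; for the last one we use the Cauchy--Schwarz inequality in $z$. Now \eqref{isometry} yields \eqref{timereg}.

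We apply this to $b_{jl}$ with $j,l\geq1$. On its support, $|y|\leq C2^j$ and $|z|\leq C2^{j\vee l}$. By \eqref{pieces} and \eqref{kbound},
\[
\|\nabla_yb_{jl}\|_{L^2}\leq C2^{-j/2}2^{-l/2},\qquad\|\nabla_zb_{jl}\|_{L^2}\leq C2^{-j/2}\big(2^{-l/2}\wedge2^{j-3l/2}\big).
\]
Hence $[b_{jl}]\leq C2^{-l/2}$. Combining \eqref{bjl} and \eqref{timereg}, we obtain for $j\geq1$
\[
\|A_j(t)-A_j(0)\|_2\leq C2^{-j/2}+C\sum_{l\geq1}\big(2^{(l-j)/2}\wedge T2^{-l/2}\big)\leq C(T^22^{-j})^{1/4}.
\]
For $j=0$ the assertion follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{renorm}]
We have $\E[|\dot Y^L(0)|^2]=|U^L(0)|^2+\rho\|U^L\|^2_{L^2(Q_L)}$. This is of order $L$, by \eqref{pieces} and because $|U^L(y)|\geq c/|y|$ for $C\leq|y|\leq L/C$. Moreover, $\ddot Y^L(0)=\sum_{j\leq J}A_j(0)$ almost surely. Its second moment is of order $J$ by Lemma~\ref{accel}(1).

Next, $Z^L=\sum_{j\leq J}Z_j^L$, where
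\begin{equation}\label{Zj}
Z^L_j(t):=\int_0^t\big(V_j(s)-V_j(0)\big)\,\dd s-\frac{t^2}{2}A_j(0)=\int_0^t(t-s)\big(A_j(s)-A_j(0)\big)\,\dd s.
\end{equation}
The second expression and Lemma~\ref{accel}(2) give, for $T\geq1$,
\begin{equation}\label{Zjbound}
\Big\|\sup_{|t|\leq T}|Z_j^L(t)|\Big\|_2\leq CT^2(T^22^{-j})^{1/4}.
\end{equation}
This bound is summable in $j$ and independent of $L$. So it suffices to prove the convergence of $Z_j^L$ for fixed $j$, and for this we use the first expression in \eqref{Zj}.

By \eqref{vague}, $V_j(s)$ converges in probability as $L\to\infty$. Once $J>j$, its law depends neither on $s$ nor on $L$. It therefore converges in mean square, and by dominated convergence so does the time integral, uniformly in $|t|\leq T$. Finally, extend $b_{jl}$ by zero outside $Q_L^2$. For fixed $j$ and $l$, this function does not depend on $L$ when $L$ is large. By \eqref{bjl}, $b_j$ then converges in $L^2(\R^6)$, and by \eqref{isometry}, $A_j(0)$ converges in mean square.
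\end{proof}

In view of Theorem~\ref{renorm}, the dispersion of a particle in the infinite suspension has an intrinsic meaning only modulo parabolas. For a continuous path $F$, put
\[
\Delta_T(F):=\inf_P\sup_{0\leq t\leq T}|F(t)-P(t)|,
\]
where $P$ ranges over the $\R^3$-valued polynomials of degree at most two. According to the scaling argument of \citet{Hinch88}, density fluctuations of size $r$ produce velocities of order $r^{1/2}$ and turn over in a time of order $r^{1/2}$; see also \citet{Koch94} and \citet{Levine98}. This predicts displacements of order $T^2$ in time $T$. Our last theorem confirms the exponent.

\begin{Theorem}\label{dispersion}
There are constants $c,C,T_0>0$ such that
\[
cT^4\leq\E\big[\Delta_T(Z)^2\big]\leq CT^4,\qquad T\geq T_0.
\]
The same bounds hold for $\Delta_T(Y^L)$ whenever $T_0\leq T\leq(L/2)^{1/2}$.
\end{Theorem}

\begin{proof}
The functional $\Delta_T$ is a seminorm dominated by the supremum norm, and $\Delta_T(Y^L)=\Delta_T(Z^L)$. By Theorem~\ref{renorm} it is enough to treat $Z^L$ with $L\geq2T^2$.

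(i)\quad By \eqref{Vj} and \eqref{Zj},
\[
\|\Delta_T(Z_j^L)\|_2\leq\int_0^T\|V_j(s)\|_2\,\dd s\leq CT2^{j/2}.
\]
We use this for $2^j\leq T^2$, and \eqref{Zjbound} for $2^j>T^2$. Summation gives $\|\Delta_T(Z^L)\|_2\leq CT^2$.

(ii)\quad For $1\leq\tau\leq T$, consider the second difference quotient
\[
D_\tau F:=4\tau^{-2}\big(F(\tau)-2F(\tau/2)+F(0)\big).
\]
It equals $F''$ if $F$ is a polynomial of degree at most two, and $|D_\tau F|\leq16\tau^{-2}\sup_{[0,\tau]}|F|$. For $2^j\leq\tau^2$, \eqref{Vj} and \eqref{Zj} give $\|D_\tau Z_j^L+A_j(0)\|_2\leq C2^{j/2}/\tau$. For $2^j>\tau^2$, \eqref{Zjbound} gives $\|D_\tau Z^L_j\|_2\leq C(\tau^22^{-j})^{1/4}$. Hence
\[
\Big\|D_\tau Z^L+\sum_{2^j\leq\tau^2}A_j(0)\Big\|_2\leq C.
\]
Let $N$ be a positive integer and $T\geq T_0:=2^N$. We apply this estimate with $\tau=T$ and with $\tau=2^{-N}T$. The two sums differ by $2N$ consecutive terms, all with $j<J$. By Lemma~\ref{accel}(1), we can fix $N$, independently of $T$ and $L$, so large that
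\[
\big\|(D_T-D_{2^{-N}T})Z^L\big\|_2\geq(2cN-C)^{1/2}-C\geq1.
\]
The functional $D_T-D_{2^{-N}T}$ vanishes on polynomials of degree at most two. Its value at $Z^L$ is therefore at most $32\cdot4^NT^{-2}\Delta_T(Z^L)$ in modulus. This proves $\|\Delta_T(Z^L)\|_2\geq cT^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ajtai et~al.(1984)]{Ajtai84}
M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady. On optimal matchings. \emph{Combinatorica}, 4:259--264, 1984.

\bibitem[Batchelor(1972)]{Batchelor72}
G.~K. Batchelor. Sedimentation in a dilute dispersion of spheres. \emph{J. Fluid Mech.}, 52:245--268, 1972.

\bibitem[Bourgain(2000)]{Bourgain00}
J.~Bourgain. Invariant measures for NLS in infinite volume. \emph{Comm. Math. Phys.}, 210:605--620, 2000.

\bibitem[Caflisch and Luke(1985)]{Caflisch85}
R.~E. Caflisch and J.~H.~C. Luke. Variance in the sedimentation speed of a suspension. \emph{Phys. Fluids}, 28:759--760, 1985.

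\bibitem[Calder\'on(1965)]{Calderon65}
A.~P. Calder\'on. Commutators of singular integral operators. \emph{Proc. Natl. Acad. Sci. USA}, 53:1092--1099, 1965.

\bibitem[Chong(2017)]{Chong17}
C.~Chong. Stochastic PDEs with heavy-tailed noise. \emph{Stochastic Process. Appl.}, 127:2262--2280, 2017.

\bibitem[Dudley(1969)]{Dudley69}
R.~M. Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.}, 40:40--50, 1969.

\bibitem[Duerinckx and Gloria(2022)]{Duerinckx22}
M.~Duerinckx and A.~Gloria. Sedimentation of random suspensions and the effect of hyperuniformity. \emph{Ann. PDE}, 8, Paper No.~2, 2022.

\bibitem[Duerinckx and Gloria(2026)]{Duerinckx26}
M.~Duerinckx and A.~Gloria. Batchelor's formula and infrared renormalization for sedimentation. arXiv:2607.09995, 2026.

\bibitem[Gloria(2021)]{Gloria21}
A.~Gloria. A scalar version of the Caflisch--Luke paradox. \emph{Comm. Pure Appl. Math.}, 74:1403--1452, 2021.

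\bibitem[Grotto and Peccati(2021)]{Grotto21}
F.~Grotto and G.~Peccati. Infinitesimal invariance of completely random measures for 2D Euler equations. arXiv:2110.05206, 2021.

\bibitem[Guazzelli and Hinch(2011)]{Guazzelli11}
\'E.~Guazzelli and J.~Hinch. Fluctuations and instability in sedimentation. \emph{Annu. Rev. Fluid Mech.}, 43:97--116, 2011.

\bibitem[Hillairet and H\"ofer(2023)]{Hillairet23}
M.~Hillairet and R.~M. H\"ofer. Hindered settling of well-separated particle suspensions. arXiv:2301.09547, 2023.

\bibitem[Hinch(1988)]{Hinch88}
E.~J. Hinch. Sedimentation of small particles. In \emph{Disorder and Mixing}, pages 153--161. Kluwer, Dordrecht, 1988.

\bibitem[H\"ofer(2018)]{Hofer18}
R.~M. H\"ofer. Sedimentation of inertialess particles in Stokes flows. \emph{Comm. Math. Phys.}, 360:55--101, 2018.

\bibitem[Jabin and Otto(2004)]{Jabin04}
P.-E. Jabin and F.~Otto. Identification of the dilute regime in particle sedimentation. \emph{Comm. Math. Phys.}, 250:415--432, 2004.

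\bibitem[Koch(1994)]{Koch94}
D.~L. Koch. Hydrodynamic diffusion in a suspension of sedimenting point particles with periodic boundary conditions. \emph{Phys. Fluids}, 6:2894--2900, 1994.

\bibitem[Koch and Shaqfeh(1991)]{Koch91}
D.~L. Koch and E.~S.~G. Shaqfeh. Screening in sedimenting suspensions. \emph{J. Fluid Mech.}, 224:275--303, 1991.

\bibitem[Ladd(1997)]{Ladd97}
A.~J.~C. Ladd. Sedimentation of homogeneous suspensions of non-Brownian spheres. \emph{Phys. Fluids}, 9:491--499, 1997.

\bibitem[Lanford(1975)]{Lanford75}
O.~E. Lanford. Time evolution of large classical systems. In \emph{Dynamical Systems, Theory and Applications}, Lecture Notes in Physics 38, pages 1--111. Springer, Berlin, 1975.

\bibitem[Lanford et~al.(1977)]{Lanford77}
O.~E. Lanford, J.~L. Lebowitz and E.~H. Lieb. Time evolution of infinite anharmonic systems. \emph{J. Stat. Phys.}, 16:453--461, 1977.

\bibitem[Last and Penrose(2018)]{Last18}
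G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, Cambridge, 2018.

\bibitem[Levine et~al.(1998)]{Levine98}
A.~Levine, S.~Ramaswamy, E.~Frey and R.~Bruinsma. Screened and unscreened phases in sedimenting suspensions. \emph{Phys. Rev. Lett.}, 81:5944--5947, 1998.

\bibitem[Mecherbet(2019)]{Mecherbet19}
A.~Mecherbet. Sedimentation of particles in Stokes flow. \emph{Kinet. Relat. Models}, 12:995--1044, 2019.

\bibitem[Osada(2012)]{Osada12}
H.~Osada. Infinite-dimensional stochastic differential equations related to random matrices. \emph{Probab. Theory Related Fields}, 153:471--509, 2012.

\bibitem[Presutti et~al.(1976)]{Presutti76}
E.~Presutti, M.~Pulvirenti and B.~Tirozzi. Time evolution of infinite classical systems with singular, long range, two body interactions. \emph{Comm. Math. Phys.}, 47:81--95, 1976.

\bibitem[Rotne and Prager(1969)]{Rotne69}
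J.~Rotne and S.~Prager. Variational treatment of hydrodynamic interaction in polymers. \emph{J. Chem. Phys.}, 50:4831--4837, 1969.

\bibitem[Yamakawa(1970)]{Yamakawa70}
H.~Yamakawa. Transport properties of polymer chains in dilute solution: hydrodynamic interaction. \emph{J. Chem. Phys.}, 53:436--443, 1970.

\bibitem[Yudovich(1963)]{Yudovich63}
V.~I. Yudovich. Non-stationary flow of an ideal incompressible liquid. \emph{USSR Comput. Math. Math. Phys.}, 3:1407--1456, 1963.

\end{thebibliography}

\end{document}
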